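# The dimension of $V$-variable fractals: strict monotonicity and a complete asymptotic expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D(V)$ be the almost sure Hausdorff dimension of a $V$-variable self-similar set, and $D(\infty)$ that of the corresponding random recursive set. Troscheit conjectured that, outside the degenerate case, $D(V)$ is strictly increasing and tends to $D(\infty)$. De Wit recently proved the convergence. We prove strict monotonicity for every $V$. We also sharpen the convergence to an asymptotic expansion in powers of $1/V$ to all orders, and compute the first two coefficients. In particular, $D(\infty)-D(V)\sim c/V$ with an explicit $c>0$.

## 1. Introduction

### 1.1 Setting

Let $(\Lambda,\mu)$ be a probability space. Each $\lambda\in\Lambda$ indexes, measurably, an iterated function system of $N_\lambda$ similarities $f_{l,\lambda}$ of a Euclidean space, with ratios $r_{l,\lambda}$. We assume throughout that

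$$1\le N_\lambda\le N,\qquad \mu(N_\lambda\ge2)>0,\qquad 0<r_{\min}\le r_{l,\lambda}\le r_{\max}<1. \tag{H}$$

Put $m(s)=\mathbb E\sum_{l\le N_\lambda}r_{l,\lambda}^s$, and let $s_*=D(\infty)>0$ be the solution of $m(s_*)=1$.

The $V$-variable construction of Barnsley, Hutchinson and Stenflo [2] uses *colours* $\lambda_{t,i}$ with law $\mu$ and *pointers* $J_{t,i,l}$ uniform on $[V]=\{1,\dots,V\}$. Here $t\ge0$, $i\in[V]$, $l\in[N]$, and all these variables are independent. The root of the construction tree has type $1$. A vertex of level $t$ and type $i$ uses the system $\lambda_{t,i}$, and its $l$-th child has type $J_{t,i,l}$. Define

$$M_t(s)_{ij}=\sum_{l\le N_{\lambda_{t,i}}}r^s_{l,\lambda_{t,i}}\mathbf 1\{J_{t,i,l}=j\},\qquad \gamma_V(s)=\lim_{n\to\infty}\frac1n\,\mathbb E\log\|M_0(s)\cdots M_{n-1}(s)\|,$$

where $\|\cdot\|$ is the sum of the entries. The limit exists by subadditivity.

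The difference quotients of $\gamma_V$ lie in $[\log r_{\min},\log r_{\max}]$. Also $\gamma_V(0)\ge0$, and $\gamma_V\le\log m$ by Jensen's inequality. Hence $\gamma_V$ has a unique zero $D(V)$, and $D(V)\in[0,s_*]$.

### 1.2 Previous results

Suppose in addition that $N_\lambda\ge2$, that $\sup|f_{l,\lambda}(0)|<\infty$, and that the uniform open set condition holds. The last condition means that there is a nonempty open set $U$ such that, for each $\lambda$, the sets $f_{l,\lambda}(U)$ are disjoint subsets of $U$. The following was known in this setting.

* The random recursive set has almost sure Hausdorff dimension $D(\infty)$ (Falconer [5], Graf [6], Mauldin and Williams [7]).
* The $V$-variable set has almost sure Hausdorff dimension $D(V)$ (Barnsley, Hutchinson and Stenflo [3]; we use the formulation in [4]).
* $D(1)\le D(V)\le D(\infty)$, and $D(V)\to D(\infty)$ (de Wit [4]).

Troscheit [9, §6.2] conjectured both this convergence and that $D$ is strictly increasing whenever $D(1)\ne D(\infty)$. The paper [4] gives no rate of convergence and leaves monotonicity open. To my knowledge, even the weak inequality $D(V)\le D(V+1)$ was not known for $V\ge2$.

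Our theorems concern the numbers $D(V)$ and need only (H). In particular, they apply to the Hausdorff dimensions in the whole setting of [4].

### 1.3 New results

For $s\ge0$ put $w_l(\lambda)=r_{l,\lambda}^s/m(s)$ if $l\le N_\lambda$, and $w_l(\lambda)=0$ otherwise. Let $S_k=\sum_lw_l^k$ and $S=S_1$, so that $\mathbb ES=1$. We use the following functions of $s$:

$$\sigma^2=\operatorname{Var}S,\qquad \rho_k=\mathbb ES_k=\frac{m(ks)}{m(s)^k},\qquad \nu=\mathbb E(S^2-S_2)>0,\qquad b=\sup_\lambda S.$$

Following [9], call the system *almost deterministic* if $\sum_lr_{l,\lambda}^{s_*}=1$ for $\mu$-almost every $\lambda$.

**Theorem A (strict monotonicity).** *For every $V\ge1$ and $s\ge0$,*

$$\gamma_{V+1}(s)-\gamma_V(s)\ \ge\ \frac{\sigma^2\min\{1,\nu\}}{2b^4\,V^3(V+1)}. \tag{1}$$

*If the system is almost deterministic, then $D(V)=D(\infty)$ for all $V$. Otherwise*

$$D(1)<D(2)<D(3)<\cdots<D(\infty).$$

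**Theorem B (expansion to all orders).** *There are real numbers $d_1,d_2,\dots$ such that, for every $R\ge1$,*

$$D(V)=D(\infty)+\sum_{j=1}^R\frac{d_j}{V^j}+O(V^{-R-1}).$$

*With $\chi=\mathbb E\sum_lr_{l,\lambda}^{s_*}\log(1/r_{l,\lambda})$, the first coefficient is*

$$d_1=-\frac{\operatorname{Var}\big(\sum_lr_{l,\lambda}^{s_*}\big)}{2\chi\,\big(1-m(2s_*)\big)}.$$

*Each $d_j$ is given by a finite recursion, and $d_2$ is given explicitly by (13) and (14).*

**Corollary C.** *Suppose the system is not almost deterministic. Then there are constants $0<c\le C<\infty$ such that, for all $V\ge1$,*

$$\frac cV\le D(\infty)-D(V)\le\frac CV,\qquad \frac c{V^2}\le D(V+1)-D(V)\le\frac C{V^2}.$$

*Moreover, $D$ is strictly concave for all sufficiently large $V$.*

Concavity can fail for small $V$, as shown in Section 7.

Both theorems are proved by viewing the matrix product as a process that splits masses and throws the pieces into $V$ bins. For Theorem A we show that an extra bin spreads the mass more evenly, in the sense of symmetric convex functions, and we add the bin one level at a time. For Theorem B we show that the stationary power sums of the masses satisfy a triangular linear system, up to errors of arbitrarily high order.

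## 2. The mass chain

Fix $s$ and put $A_t=M_t(s)/m(s)$. Let $\Delta_V$ be the simplex of probability row vectors on $[V]$, with vertices $e_1,\dots,e_V$. Given $p_0\in\Delta_V$ independent of the matrices, set

$$Z_n=p_0A_0\cdots A_{n-1}\mathbf 1,\qquad p_n=p_0A_0\cdots A_{n-1}/Z_n.$$

Then $(p_n)$ is a Markov chain. One step $p\mapsto p'$, with colours $\lambda_i$ and pointers $J_{i,l}$, has two stages.

* **Splitting.** Put $\zeta=\sum_ip(i)S(\lambda_i)$ and $q(i,l)=p(i)w_l(\lambda_i)/\zeta$. Then $q$ is a probability vector on $[V]\times[N]$.
* **Merging.** Put $p'=\sum_{i,l}q(i,l)\,e_{J_{i,l}}$.

In this step $Z_n$ is multiplied by $\zeta$.

For any finite probability vector $x$, write $P_k(x)=\sum_\alpha x(\alpha)^k$. Two distinct pieces land in the same bin with probability $1/V$, so

$$\mathbb E[P_2(p')\mid q]=P_2(q)+\frac{1-P_2(q)}V. \tag{2}$$

The next lemma is a Furstenberg-type formula. Its proof uses the "necks" of [3].

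**Lemma 1.** *For any initial law, $\frac1n\mathbb E\log Z_n\to\gamma_V(s)-\log m(s)$. The chain has a stationary law, and if $p$ has any stationary law, then*

$$\gamma_V(s)=\log m(s)+\mathbb E\log\zeta. \tag{3}$$

*Proof.* Let $b_0=\inf_\lambda S>0$ and $X=A_0\cdots A_{n-1}\mathbf 1$. Let $\tau$ be the least $t\ge1$ such that all pointers of level $t-1$ equal $1$. It is geometric with mean $V^{VN}$.

The matrix $A_0\cdots A_{\tau-1}$ has only one nonzero column, whose entries lie in $[b_0^\tau,b^\tau]$. So if $\tau\le n$, then $X(i)/X(j)\le(b/b_0)^\tau$ for all $i,j$. The same bound holds if $\tau>n$, because $X(i)\in[b_0^n,b^n]$. Hence

$$\big|\log Z_n-\log\|A_0\cdots A_{n-1}\|\big|\le\log V+\tau\log(b/b_0),$$

which proves the first claim.

Since $\zeta\ge b_0$, the vector $p'$ depends continuously on $p$. The chain is therefore a Feller chain on a compact space, and has a stationary law. Under such a law $\mathbb E\log Z_n=n\,\mathbb E\log\zeta$, which gives (3). ∎

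## 3. Proof of Theorem A

We start with an inequality for weighted balls thrown into bins. For equal weights it follows from Rinott's majorization theorem for the multinomial distribution [8]. We need arbitrary weights.

**Lemma 2.** *Let $(q_\alpha)$ be a finite probability vector, and let $\Phi:\Delta_{V+1}\to\mathbb R$ be convex and invariant under permutations of the coordinates. For $U\in\{V,V+1\}$ let $Y_U=\sum_\alpha q_\alpha e_{J_\alpha}\in\Delta_{V+1}$, where the $J_\alpha$ are independent and uniform on $[U]$. Then*

$$\mathbb E\Phi(Y_{V+1})\le\mathbb E\Phi(Y_V).$$

*Proof.* Let the $J_\alpha$ have a general common law $\pi$ on $[V+1]$, and let $Y=\sum_\alpha q_\alpha e_{J_\alpha}$. Fix two bins $i\neq j$. Hold $\pi_i+\pi_j>0$ and all other coordinates of $\pi$ fixed. We claim that $\mathbb E\Phi(Y)$ is nondecreasing in $z=\pi_i/(\pi_i+\pi_j)$ on $[\frac12,1]$.

Condition on the set $B=\{\alpha:J_\alpha\in\{i,j\}\}$ and on $(J_\alpha)_{\alpha\notin B}$. The law of these data does not depend on $z$. Given them,

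$$\Phi(Y)=\psi\Big(\sum_{\alpha\in B}q_\alpha\xi_\alpha\Big),$$

where the $\xi_\alpha$ are independent signs with $\mathbb P(\xi_\alpha=1)=z$, and the argument of $\psi$ is $Y(i)-Y(j)$. The function $\psi$ is convex because $\Phi$ is convex, and even because $\Phi$ is symmetric.

The conditional expectation is a polynomial in $z$, with derivative

$$\sum_{\alpha\in B}\mathbb E_z\,\psi_\alpha\Big(\sum_{\alpha'\in B\setminus\{\alpha\}}q_{\alpha'}\xi_{\alpha'}\Big),\qquad \psi_\alpha(x)=\psi(x+q_\alpha)-\psi(x-q_\alpha).$$

Each $\psi_\alpha$ is odd, so each summand vanishes at $z=\frac12$. Each $\psi_\alpha$ is nondecreasing and the weights are nonnegative, so each summand is nondecreasing in $z$. The derivative is therefore nonnegative on $[\frac12,1]$, which proves the claim.

Now start from $\pi=(\frac1V,\dots,\frac1V,0)$. For $i=1,\dots,V$ in turn, move probability $\frac1{V(V+1)}$ from bin $i$ to bin $V+1$. Throughout the $i$-th move we have $\pi_i\ge\frac1{V+1}\ge\pi_{V+1}$, so $\mathbb E\Phi(Y)$ does not increase. The final law is uniform on $[V+1]$. ∎

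*Proof of Theorem A.* **Step 1: interpolation.** Fix $n\ge2$, use $V+1$ types at every level, and take $p_0=e_1$. In *model $t$*, the pointers of levels less than $t$ are uniform on $[V+1]$, and all other pointers are uniform on $[V]$. Let $L_t$ be the value of $\mathbb E\log Z_n$ in model $t$.

Then $L_0$ is the $V$-variable value. Also $L_{n-1}$ is the $(V+1)$-variable value, because $A_{n-1}\mathbf 1$ does not involve any pointers.

Fix $0\le t\le n-2$. Models $t$ and $t+1$ differ only in the law of the pointers of level $t$. Let $q$ be the result of splitting $p_t$, and put

$$X'=A_{t+2}\cdots A_{n-1}\mathbf 1,\qquad X=A_{t+1}X',$$

where an empty product is the identity. Then $Z_n=Z_{t+1}\,(p_{t+1}\cdot X)$.

The pair $(Z_{t+1},q)$, the pointers of level $t$, and the vector $X$ are independent. The laws of $(Z_{t+1},q)$ and $X$ are the same in both models. Thus, with $F(y)=\mathbb E\log(y\cdot X)$ and with $Y_V,Y_{V+1}$ built from $q$ as in Lemma 2,

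$$L_{t+1}-L_t=\mathbb EF(Y_{V+1})-\mathbb EF(Y_V). \tag{4}$$

**Step 2: strong concavity of $F$, uniformly in $n$ and $t$.** Given $X'$, the coordinates

$$X(i)=\sum_lw_l(\lambda_{t+1,i})\,X'(J_{t+1,i,l}),\qquad i\in[V+1],$$

are independent and identically distributed. Hence $F$ is symmetric.

Let $\bar X=\frac1V\sum_{j\le V}X'(j)$. Then $0<X(i)\le bV\bar X$. Moreover $\mathbb E[X(i)\mid X',\lambda_{t+1,i}]=S(\lambda_{t+1,i})\bar X$, so $\operatorname{Var}(X(i)\mid X')\ge\sigma^2\bar X^2$.

The coordinates of $X$ lie between positive deterministic bounds, so we may differentiate under the expectation. For $y\in\Delta_{V+1}$ and $h\in\mathbb R^{V+1}$,

$$-\partial_h^2F(y)=\mathbb E\frac{(h\cdot X)^2}{(y\cdot X)^2}\ge\mathbb E\frac{\operatorname{Var}(h\cdot X\mid X')}{b^2V^2\bar X^2}\ge\frac{\sigma^2}{b^2V^2}\sum_ih_i^2.$$

Therefore $\Phi=-F-\frac{\sigma^2}{2b^2V^2}P_2$ is symmetric and convex. Apply Lemma 2 conditionally on $q$, and use (2) with $V$ bins and with $V+1$ bins. By (4),

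$$L_{t+1}-L_t\ge\frac{\sigma^2}{2b^2V^2}\,\mathbb E\big[P_2(Y_V)-P_2(Y_{V+1})\big]=\frac{\sigma^2}{2b^2V^2}\cdot\frac{\mathbb E[1-P_2(q)]}{V(V+1)}.$$

**Step 3: conclusion.** Write $p=p_t$. Since $\zeta\le b$,

$$b^2\,\mathbb E[1-P_2(q)\mid p]\ge\mathbb E\Big[\zeta^2-\sum_ip(i)^2S_2(\lambda_i)\,\Big|\,p\Big]=1-P_2(p)+\nu P_2(p)\ge\min\{1,\nu\}.$$

Sum over $t$, divide by $n$, and let $n\to\infty$. Lemma 1 gives (1).

If the system is almost deterministic, then $Z_n=1$ almost surely at $s=s_*$. So $D(V)=s_*$ for every $V$.

Conversely, suppose that $\sigma^2=0$ at $s=D(V)$ for some $V$. Then $Z_n=1$ almost surely, so $0=\gamma_V(s)=\log m(s)$. Thus $s=s_*$ and the system is almost deterministic.

For every other system, (1) therefore gives $\gamma_{V+1}(D(V))>0$, that is, $D(V+1)>D(V)$. Finally, $D(V+1)\le s_*$. ∎

## 4. One step of the chain, to all orders

In Sections 4–6 we take $s\in I=[0,s_*]$ and write $\varepsilon=1/V$. Constants, including those implicit in $O(\cdot)$, are uniform in $s\in I$, in $V$ and in $p\in\Delta_V$.

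We have $m\ge1$ on $I$ and $m(0)>1$, so $r_{\max}^s/m(s)<1$ on $I$. By compactness there are constants $\omega_0,\omega$ with

$$0<\omega_0\le w_l\le\omega<1\qquad(l\le N_\lambda).$$

In particular $\zeta\in[\omega_0,N]$ and $\rho_k\le\omega^{k-1}$.

A *monomial* is an expression $Q=\varepsilon^jP_{k_1}\cdots P_{k_h}$ with $j,h\ge0$ and all $k_i\ge2$. Put

$$\deg Q=j+\sum_i(k_i-1),\qquad \rho(Q)=\prod_i\rho_{k_i}.$$

There are finitely many monomials of each degree. Write $Q'\succ Q$ if $\deg Q'>\deg Q$, or if the degrees are equal and $Q'$ has the larger exponent of $\varepsilon$.

The number $P_k(p)$ is the $(k-1)$-th moment of $p(i)$ when $i$ has law $p$. Hölder's inequality and the bound $\max_ip(i)\le P_k^{1/k}$ give, for integers $d\ge1$,

$$P_k\le P_{d+1}^{(k-1)/d}\quad(2\le k\le d+1),\qquad P_{k+1}\le P_k^{1+1/k}\le P_k\quad(k\ge2). \tag{5}$$

So a monomial of degree $d$ is at most $\max\{\varepsilon^d,P_{d+1}\}$. This bound is nonincreasing in $d$, and hence

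$$0\le Q\le\mathcal E_R:=\varepsilon^{R+1}+P_{R+2}\qquad\text{whenever }\deg Q>R. \tag{6}$$

**Lemma 3.** *Fix $R\ge1$. For every monomial $Q$ of degree at most $R$,*

$$\mathbb E[Q(p')\mid p]=\rho(Q)Q(p)+\sum_{Q'\succ Q,\ \deg Q'\le R}c_{Q,Q'}\,Q'(p)+O(\mathcal E_R(p)). \tag{7}$$

*Moreover,*

$$\mathbb E[\log\zeta\mid p]=\sum_{1\le\deg Q\le R}c_Q\,Q(p)+O(\mathcal E_R(p)). \tag{8}$$

*The coefficients do not depend on $V$ or $p$. They are polynomials in the joint moments of $S_1,S_2,\dots$.*

*Proof.* Powers of $\varepsilon$ factor out of both stages of the step. So consider any monomial of the form $Q=P_{k_1}\cdots P_{k_h}$, and put $K=\sum_i k_i$ and $d=\deg Q=K-h$.

**Merging.** Let $\mathcal P_0$ be a partition of $[K]$ into blocks of sizes $k_1,\dots,k_h$. Then

$$Q(p')=\sum_{\alpha_1,\dots,\alpha_K}q(\alpha_1)\cdots q(\alpha_K)\,\mathbf 1\{u\mapsto J_{\alpha_u}\text{ is constant on each block of }\mathcal P_0\}.$$

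Group the terms by the partition $\mathcal P$ of $[K]$ into the level sets of $u\mapsto\alpha_u$. The indicator has expectation $\varepsilon^j$, where $j=|\mathcal P|-|\mathcal P\vee\mathcal P_0|$. Here $|\cdot|$ counts blocks, and $\vee$ denotes the finest common coarsening.

We have $j=0$ exactly when $u\mapsto\alpha_u$ is constant on each block of $\mathcal P_0$. These terms sum to $Q(q)$.

For any $\mathcal P$, Möbius inversion on the partition lattice expresses the sum of $q(\alpha_1)\cdots q(\alpha_K)$ over its group as an integer combination of the products $\prod_{B\in\mathcal P'}P_{|B|}(q)$. Here $\mathcal P'$ ranges over the coarsenings of $\mathcal P$, and $P_1=1$. After multiplication by $\varepsilon^j$, such a product has degree

$$j+K-|\mathcal P'|\ge K-|\mathcal P\vee\mathcal P_0|\ge d.$$

Hence $\mathbb E[Q(p')\mid q]$ equals $Q(q)$ plus a fixed finite integer combination of monomials $Q'(q)$ with $Q'\succ Q$.

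**Splitting.** Put

$$H_k=\sum_ip(i)^kS_k(\lambda_i),\qquad \Xi=\zeta-1=\sum_ip(i)\big(S(\lambda_i)-1\big).$$

Then $Q(q)=H_{k_1}\cdots H_{k_h}\,\zeta^{-K}$. Since $0\le H_k\le N$ and $\zeta\in[\omega_0,N]$, Taylor's theorem gives

$$Q(q)=\sum_{n=0}^{2R+1}\binom{-K}{n}H_{k_1}\cdots H_{k_h}\,\Xi^n+O(\Xi^{2R+2}).$$

Expand $\mathbb E[H_{k_1}\cdots H_{k_h}\Xi^n\mid p]$ by the moment–cumulant formula, as a sum over partitions of its $h+n$ factors. Assign exponent $k$ to a factor $H_k$ and exponent $1$ to a factor $\Xi$. The colours are independent, so the joint cumulant of a block of total exponent $e$ equals $P_e(p)$ times the joint cumulant of the corresponding variables $S_k$ and $S-1$.

A block consisting of a single $\Xi$ contributes zero. So every contributing partition has at most $h+n/2$ blocks, and yields a monomial of degree at least

$$K+n-(h+n/2)=d+n/2.$$

Degree $d$ occurs only when $n=0$ and all blocks are singletons. That term is $\rho(Q)Q(p)$.

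The same count with $h=0$ shows that $\mathbb E[\Xi^n\mid p]$ is a combination of monomials of degree at least $n/2$. By (6), $\mathbb E[\Xi^{2R+2}\mid p]=O(\mathcal E_R)$. Thus $\mathbb E[Q(q)\mid p]$ equals $\rho(Q)Q(p)$, plus a finite combination of monomials of higher degree, plus $O(\mathcal E_R)$.

**Conclusion.** Apply the splitting formula to each monomial in the merging formula. Then absorb all monomials of degree greater than $R$ into the error, using (6). This gives (7).

For (8), take expectations in

$$\log\zeta=\sum_{n=1}^{2R+1}\frac{(-1)^{n-1}}n\,\Xi^n+O(\Xi^{2R+2})$$

and use the description of $\mathbb E[\Xi^n\mid p]$ above. ∎

## 5. Sharp bounds on the stationary power sums

Write $\langle\cdot\rangle$ for expectation under any stationary law of the chain. To use Lemma 3 we need $\langle\mathcal E_R\rangle=O(\varepsilon^{R+1})$.

Lemma 3 shows that $P_k$ contracts on average once it is small. The next lemma shows that it becomes small from any starting point. The second-moment bound and the comparison with the random recursive tree are as in [4], which follows [2, 7].

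**Lemma 4.** *Let*

$$v_n(V)=\sup_{s\in I,\ p\in\Delta_V}\mathbb E[P_2(p_n)\mid p_0=p],\qquad \bar v_n=\limsup_{V\to\infty}v_n(V).$$

*Then $\bar v_n\to0$ as $n\to\infty$.*

*Proof.* Let $W_n$ be the total weight of level $n$ in the random recursive tree. That is, $W_0=1$ and $W_{n+1}=\sum_lw_l(\lambda)W_n^{(l)}$, where the $W_n^{(l)}$ are independent copies of $W_n$, independent of $\lambda$. Then $\mathbb EW_n=1$ and

$$\operatorname{Var}W_{n+1}=\sigma^2+\rho_2\operatorname{Var}W_n.$$

So $\mathbb EW_n^2$ is bounded uniformly in $n$ and $s\in I$.

Put $u(x)=\sup_{n\ge0,\,s\in I}\mathbb P(W_n<x)$. The Paley–Zygmund inequality gives $u(1/2)<1$. If $W_{n+1}<\omega_0x$, then $W_n^{(l)}<x$ for all $l\le N_\lambda$. Hence, with $\mu_2=\mu(N_\lambda\ge2)>0$,

$$u(\omega_0x)\le(1-\mu_2)u(x)+\mu_2u(x)^2\qquad(0<x\le1).$$

Letting $x\downarrow0$ gives $u(0+)\le u(0+)^2$. Since $u(0+)<1$, we conclude that $u(0+)=0$.

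Now fix $n$. Consider the event that, within each of the levels $0,\dots,n-1$ of the full $N$-ary tree, all vertices have distinct types. It depends only on the pointers, and its probability tends to $1$ as $V\to\infty$. Conditionally on this event, $Z_n$ started from $e_1$ has the law of $W_n$.

For general $p$, the variable $Z_n$ is a convex combination of the identically distributed variables $e_iA_0\cdots A_{n-1}\mathbf 1$. The function $\phi(z)=(2-z/x)_+$ is convex, and $\mathbf 1\{z\le x\}\le\phi(z)\le2\cdot\mathbf 1\{z<2x\}$ for $z\ge0$. Hence, uniformly in $p$ and $s$,

$$\mathbb P_p(Z_n\le x)\le\mathbb E_p\phi(Z_n)\le\mathbb E_{e_1}\phi(Z_n)\le2u(2x)+o(1)\qquad(V\to\infty).$$

Let $U_t=Z_t^2P_2(p_t)$. By (2) and the definition of splitting,

$$\mathbb EU_{t+1}\le\rho_2\,\mathbb EU_t+\varepsilon N^{2t+2}.$$

Therefore $\mathbb EU_n\le\omega^n+\varepsilon nN^{2n}$. Since $P_2(p_n)\le\mathbf 1\{Z_n\le x\}+x^{-2}U_n$, we obtain

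$$\bar v_n\le2u(2x)+x^{-2}\omega^n.$$

Let $n\to\infty$ and then $x\downarrow0$. ∎

**Proposition 5.** *For every $k\ge2$ there is a constant $C_k$ such that $\langle P_k\rangle\le C_k\varepsilon^{k-1}$ for all $V$, all $s\in I$ and all stationary laws.*

The order is optimal, since $P_k\ge\varepsilon^{k-1}$ on $\Delta_V$.

*Proof.* Apply (7) with $Q=P_k$ and $R=k-1$. Each $Q'$ in the sum has degree $k-1$, and its exponent of $\varepsilon$ is some $j\ge1$. By (5) and Young's inequality, for every $\eta>0$,

$$Q'\le\varepsilon^jP_k^{1-j/(k-1)}\le\eta P_k+C_\eta\varepsilon^{k-1}.$$

The error in (7) is $O(\varepsilon^k+P_k^{1+1/k})$. Put $\theta=(1+\omega)/2<1$. Choosing $\eta$ and $\delta\in(0,1)$ small enough, we get

$$\mathbb E[P_k(p')\mid p]\le\theta P_k(p)+C\varepsilon^{k-1}\qquad\text{whenever }P_k(p)\le\delta. \tag{9}$$

Run the chain from the stationary law, and define

$$T=\inf\{t\ge0:P_k(p_t)>\delta\},\qquad y_t=\mathbb E\big[P_k(p_t)\mathbf 1\{T\ge t\}\big].$$

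Then $y_0=\langle P_k\rangle$. By (9), $y_{t+1}\le\theta y_t+C\varepsilon^{k-1}$, so

$$y_t\le\theta^ty_0+C'\varepsilon^{k-1}.$$

Also $\mathbb P(T=t)\le y_t/\delta$.

Now use stationarity, the Markov property, and the facts $P_k\le P_2$ and $v_t(V)\le v_0(V)=1$. For every $n$,

$$y_0=\mathbb EP_k(p_n)\le y_n+\sum_{t<n}\mathbb P(T=t)\,v_{n-t}(V)\le\frac{y_0}\delta\sum_{t=0}^n\theta^tv_{n-t}(V)+\frac{(n+1)C'}\delta\,\varepsilon^{k-1}.$$

By Lemma 4 and dominated convergence, we can fix $n$ with $\delta^{-1}\sum_{t=0}^n\theta^t\bar v_{n-t}<\frac12$. For all large $V$ the coefficient of $y_0$ on the right is then at most $\frac12$, so $y_0\le2(n+1)C'\delta^{-1}\varepsilon^{k-1}$. The finitely many remaining $V$ are covered by $P_k\le1$. ∎

## 6. Proofs of Theorem B and Corollary C

### 6.1 Expansion of $\gamma_V$

Fix $R$. Proposition 5 gives $\langle\mathcal E_R\rangle=O(\varepsilon^{R+1})$. Integrating (7) against a stationary law, we obtain

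$$(1-\rho(Q))\langle Q\rangle=\sum_{Q'\succ Q,\ \deg Q'\le R}c_{Q,Q'}\langle Q'\rangle+O(\varepsilon^{R+1}). \tag{10}$$

We claim that, for every $Q$ of degree at most $R$, the number $\langle Q\rangle$ equals a polynomial in $\varepsilon$ up to $O(\varepsilon^{R+1})$, with coefficients real-analytic in $s$ on a neighbourhood of $I$.

This is trivial for $Q=\varepsilon^j$. For every other $Q$ we have $1-\rho(Q)\ge1-\omega>0$ on $I$. The joint moments of the $S_k$ are real-analytic in $s$, because the $\log r_{l,\lambda}$ are bounded. So the claim follows from (10) by downward induction along $\succ$, on the finite set of monomials of degree at most $R$.

By (3) and (8), it follows that

$$\gamma_V(s)=\sum_{j=0}^Rg_j(s)\,\varepsilon^j+O(\varepsilon^{R+1})\qquad\text{uniformly on }I, \tag{11}$$

with each $g_j$ real-analytic near $I$. Here $g_0=\log m$, because every monomial in (8) has stationary mean $O(\varepsilon)$ by (6) and Proposition 5.

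### 6.2 Expansion of $D(V)$

Let $G(s,z)=\sum_{j=0}^Rg_j(s)z^j$. Then $G(s_*,0)=0$ and $\partial_sG(s_*,0)=-\chi<0$. By the implicit function theorem there is an analytic function $\hat s$ near $0$ with $\hat s(0)=s_*$ and $G(\hat s(z),z)=0$.

Since $D(V)\in I$, (11) gives $G(D(V),\varepsilon)=O(\varepsilon^{R+1})$. In particular $\log m(D(V))\to0$, so $D(V)\to s_*$. The mean value theorem now yields

$$D(V)=\hat s(\varepsilon)+O(\varepsilon^{R+1}).$$

The Taylor expansion of $\hat s$ gives the expansion in Theorem B. By uniqueness of asymptotic expansions, the $g_j$ and $d_j$ do not depend on $R$.

### 6.3 The first two coefficients

Put $\beta=\operatorname{Cov}(S,S_2)$ and $\kappa=\mathbb E(S-1)^3$. Take $R=2$ in the proof of Lemma 3, and write $\equiv$ for equality up to $O(\mathcal E_2)$. Merging gives, with the right sides evaluated at $q$,

$$\begin{aligned}
\mathbb E[P_2(p')\mid q]&=\varepsilon+(1-\varepsilon)P_2,\\
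\mathbb E[P_2(p')^2\mid q]&\equiv(P_2+\varepsilon)^2,\\
\mathbb E[P_3(p')\mid q]&\equiv P_3+3\varepsilon P_2+\varepsilon^2.
\end{aligned}$$

Splitting gives, with the right sides evaluated at $p$,

$$\begin{aligned}
\mathbb E[P_2(q)\mid p]&\equiv\rho_2P_2-2\beta P_3+3\rho_2\sigma^2P_2^2,\\
\mathbb E[P_2(q)^2\mid p]&\equiv\rho_2^2P_2^2,\\
\mathbb E[P_3(q)\mid p]&\equiv\rho_3P_3.
\end{aligned}$$

Likewise,

$$\mathbb E[\log\zeta\mid p]\equiv-\tfrac12\sigma^2P_2+\tfrac13\kappa P_3-\tfrac34\sigma^4P_2^2. \tag{12}$$

Set

$$a_2=\frac1{1-\rho_2},\qquad a_3=\frac{1+2\rho_2}{(1-\rho_2)(1-\rho_3)}.$$

Solving (10) gives, up to $O(\varepsilon^3)$,

$$\langle P_2^2\rangle=a_2^2\varepsilon^2,\qquad \langle P_3\rangle=a_3\varepsilon^2,\qquad \langle P_2\rangle=a_2\varepsilon+a_2\big(3\rho_2\sigma^2a_2^2-\rho_2a_2-2\beta a_3\big)\varepsilon^2.$$

Substituting in (12), we find

$$g_1=-\tfrac12\sigma^2a_2,\qquad g_2=\tfrac12\rho_2\sigma^2a_2^2+\big(\beta\sigma^2a_2+\tfrac13\kappa\big)a_3-\tfrac34(1+\rho_2)\sigma^4a_2^3. \tag{13}$$

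Comparing coefficients in $G(\hat s(z),z)=0$ gives

$$d_1=\frac{g_1(s_*)}\chi,\qquad d_2=\frac{g_2(s_*)+g_1'(s_*)\,d_1+\frac12g_0''(s_*)\,d_1^2}\chi. \tag{14}$$

At $s=s_*$ we have $S=\sum_lr_{l,\lambda}^{s_*}$ and $\rho_2=m(2s_*)$, so $d_1$ has the stated value. This proves Theorem B. ∎

### 6.4 Proof of Corollary C

If the system is not almost deterministic, then $d_1<0$. Theorem B with $R=3$ gives

$$D(\infty)-D(V)\sim\frac{|d_1|}V,\qquad D(V+1)-D(V)\sim\frac{|d_1|}{V^2},$$

and

$$D(V+2)-2D(V+1)+D(V)\sim-\frac{2|d_1|}{V^3}.$$

By Theorem A the first two quantities are positive for every $V$, so the two-sided bounds hold for all $V\ge1$. The third relation gives strict concavity for large $V$. ∎

## 7. Examples

**Equal ratios.** Suppose all ratios equal $r$, and put $\bar N=\mathbb EN_\lambda$. Theorem B gives

$$D(V)=\frac1{\log(1/r)}\left(\log\bar N-\frac{\operatorname{Var}N_\lambda}{2\bar N(\bar N-1)\,V}\right)+O(V^{-2}).$$

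**Random Sierpiński triangles.** Choose three maps of ratio $1/2$ or three maps of ratio $1/3$, with equal probability. Then (13) and (14) give

$$s_*\approx1.2625,\qquad d_1\approx-0.0575,\qquad d_2\approx0.0339.$$

The approximation $s_*+d_1/V+d_2/V^2$ is about $1.242$ for $V=2$ and $1.252$ for $V=5$. The Monte Carlo values reported in [1] are $1.241$ and $1.252$.

**Concavity can fail for small $V$.** On $[0,1]$, choose $N$ non-overlapping maps of ratio $N^{-1}$, or $N$ non-overlapping maps of ratio $N^{-9}$, with equal probability. Fix $V$ and $s\ge0$, and let $N\to\infty$. By (3),

$$\gamma_V(s)=\mathbb E\log\sum_{i=1}^Vp(i)\,N^{1-sk_i},$$

where $p$ is stationary and the $k_i$ are uniform on $\{1,9\}$, independent of each other and of $p$.

With probability tending to $1$, in the step that produced $p$ every type sent at least $N/(2V)$ of its $N$ equal pieces to every bin. On this event $\min_ip(i)\ge1/(2V)$. The logarithm above, divided by $\log N$, always lies in $[1-9s,1-s]$. Hence

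$$\frac{\gamma_V(s)}{\log N}\longrightarrow1-s\,\mathbb E\min_ik_i=1-s(1+2^{3-V}).$$

Since $\gamma_V$ is decreasing, $D(V)\to(1+2^{3-V})^{-1}$. Thus $(D(1),D(2),D(3))\to(\frac15,\frac13,\frac12)$, and $D(3)-D(2)>D(2)-D(1)$ for large $N$.
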